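\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\lis}{lis}
\DeclareMathOperator{\lds}{lds}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\bl}{bl}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{The Erd\H{o}s--Szekeres theorem in all subintervals at once and a problem of Steele}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a permutation can obey prescribed upper bounds on its longest increasing and decreasing sequences in every interval of positions and every interval of values. This is possible exactly when there are two matrices whose ranks obey the same bounds and whose entrywise product is nonsingular. For infinite sequences we solve the asymptotic form of the problem explicitly, for all concave, unbounded, sublinear bounds. In particular, the best constant in Steele's Erd\H{o}s--Szekeres theorem for sections of an infinite sequence is $\sqrt2$. The finite criterion comes from the Kazhdan--Lusztig basis, and the extremal sequences come from repeatedly shearing the integer lattice.
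\end{abstract}

\section{Introduction}\label{sec:intro}

This paper grew out of a question suggested by the work of Bloom and Saracino \cite{BS}. To prove a conjecture about moon polyominoes, they kept track of the longest increasing and decreasing sequences of a word in all intervals of positions (its \emph{CID data}) and in all intervals of values (its \emph{RID data}). Each kind of data has an increasing half and a decreasing half, and the theorem of Erd\H{o}s and Szekeres \cite{ES} says that for a permutation the two halves cannot both be small. We ask exactly how they restrict each other. After some definitions we state an answer for permutations, proved in Section~\ref{sec:hadamard}, and an explicit asymptotic answer for infinite sequences, proved in Section~\ref{sec:steele}.

Write $\lis(u)$ and $\lds(u)$ for the greatest lengths of a strictly increasing and a strictly decreasing subsequence of $u$. We picture $w=w_1\cdots w_n\in S_n$ as the matrix with a 1 in row $w_k$ of each column $k$. A \emph{band} $J$ is a nonempty set of consecutive columns or of consecutive rows. We write $w|J$ for the subword of $w$ that lies in $J$, and $A|J$ for the submatrix of an $n\times n$ matrix $A$ that lies in $J$. Thus the numbers $\lis(w|J)$ and $\lds(w|J)$ are the CID data of $w$ when $J$ runs over the column bands, and the RID data when $J$ runs over the row bands.

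A \emph{bound} is any function $\varphi$ from bands to positive integers. Given bounds $\varphi$ and $\psi$, let $N(\varphi,\psi)$ be the number of $w\in S_n$ such that
$$\lis(w|J)\le\varphi(J)\quad\text{and}\quad\lds(w|J)\le\psi(J)\qquad\text{for every band }J.$$
Let $Z_\varphi$ be the set of complex $n\times n$ matrices $A$ with $\rk(A|J)\le\varphi(J)$ for every band $J$. Finally, let $A\circ B$ denote the entrywise (Hadamard) product.

\begin{thm}\label{thm:main}
For all bounds $\varphi$ and $\psi$, we have $N(\varphi,\psi)>0$ if and only if there are $A\in Z_\varphi$ and $B\in Z_\psi$ with $\det(A\circ B)\ne0$. More precisely, $N(\varphi,\psi)$ is the dimension of the space of functions on $Z_\psi$ spanned by the functions $B\mapsto\det(A\circ B)$ with $A\in Z_\varphi$.
\end{thm}

If only the band consisting of all columns is constrained, the theorem matches the Erd\H{o}s--Szekeres inequality $n\le\lis(w)\lds(w)$ with the inequality $\rk(A\circ B)\le\rk(A)\rk(B)$. It says that the match remains perfect however many bands are constrained. The criterion also decides which bounds on RID data can be obeyed by a word that uses all the letters $1,\ldots,n$, since deleting repeated letters from such a word leaves a permutation.

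The criterion can be tested quickly for the bounds that arise in practice. For a set partition $\pi$ of $[1,n]$, let $\bl_\pi(s,t)$ be the number of blocks that meet $[s,t]$. Call a bound \emph{regular} if it is given by some $\bl_\pi$ on the column bands and by some $\bl_\rho$ on the row bands. Each half of the data of any permutation is a regular bound (Remark~\ref{rmk:regular}).

\begin{thm}\label{thm:test}
For regular bounds $\varphi$ and $\psi$, whether $N(\varphi,\psi)>0$ can be decided in randomized polynomial time, with one-sided error.
\end{thm}

Now let $x=x_1x_2\cdots$ be an infinite sequence of distinct real numbers, and set
$$I_x(n)=\max_{i\ge0}\lis(x_{i+1}\cdots x_{i+n}),\qquad D_x(n)=\max_{i\ge0}\lds(x_{i+1}\cdots x_{i+n}).$$
The larger of these is at least $\sqrt n$. Steele \cite{Steele} showed that along suitable sections $x_{i+1}\cdots x_{i+n}$ the factor 1 in front of $\sqrt n$ can be replaced by an absolute constant greater than 1. This left the problem of finding the best constant, which we solve in

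\begin{thm}\label{thm:steele}
Every infinite sequence $x$ of distinct real numbers satisfies
$$\limsup_{n\to\infty}\frac{\max(I_x(n),D_x(n))}{\sqrt n}\ge\sqrt2,$$
and there is such a sequence with $\max(I_x(n),D_x(n))\le\sqrt{2n}+O(n^{1/6})$.
\end{thm}

Applying the first assertion to the tails of $x$ shows that the sections in question can be found arbitrarily far out.

The constant $\sqrt2$ is the fixed point of a general duality. Let $\cF$ be the set of continuous concave functions $f:[0,\infty)\to[0,\infty)$ with $f(t)\to\infty$ and $f(t)/t\to0$ as $t\to\infty$. For $f\in\cF$ define
$$f^*(m)=\inf_{t>0}\frac{m+t}{f(t)}.$$

\begin{thm}\label{thm:dual}
Let $f,g\in\cF$. There is an infinite sequence $x$ of distinct real numbers with
$$I_x(n)\le(1+o(1))f(n)\qquad\text{and}\qquad D_x(n)\le(1+o(1))g(n)$$
if and only if $\liminf_{m\to\infty}g(m)/f^*(m)\ge1$.
\end{thm}

For example, if $0<\alpha<1$, the pair $f(n)=an^\alpha$, $g(n)=bn^{1-\alpha}$ is attainable exactly when $ab\ge\alpha^{-\alpha}(1-\alpha)^{-(1-\alpha)}$.

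Let us describe the obstacles and how we get around them. For Theorem~\ref{thm:main}, one might hope to read a permutation directly off the matrices. This fails even in simple cases (see the example after Corollary~\ref{cor:cells}). Instead we turn each constraint into a subspace of the group algebra of $S_n$. Overlapping bands give noncommuting group actions, so there is no obvious way to handle these subspaces together. The key point is that all of them, for increasing and decreasing sequences alike, are spanned by subsets of a single basis.

For Theorems~\ref{thm:steele} and~\ref{thm:dual}, the difficulty is the construction. An extremal sequence has to look like a perfect grid of increasing and decreasing sequences at every scale. The fractional parts of the multiples of an irrational number do so only at the scales singled out by its continued fraction, and they lose a constant factor in between. We pass from one grid to the next by a shear of $\bbZ^2$ whose slope may be a small real number, rounded so that the shear is still a bijection. Rounding destroys the lattice structure but keeps the grid perfect, and so the good scales can be placed as close together as we need.

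Section~\ref{sec:tools} collects the algebraic facts we use. Sections~\ref{sec:hadamard} and~\ref{sec:test} prove Theorems~\ref{thm:main} and~\ref{thm:test}. Section~\ref{sec:shear} gives the construction by shears, and Section~\ref{sec:steele} completes the proofs of Theorems~\ref{thm:steele} and~\ref{thm:dual}. We do not obtain a deterministic version of Theorem~\ref{thm:test}, and we do not know whether the exponent $1/6$ can be lowered.

We close the introduction with the earlier work that is nearest to ours.

Tiskin \cite{Tiskin} described the lengths of the longest increasing sequences in all intervals, taken by themselves, and Bloom and Saracino \cite{BS} encoded both halves of the data of a word in a pair of increasing tableaux. On the algebraic side, Rhoades and Skandera \cite{RS} related the Kazhdan--Lusztig basis to minors of matrices, and Raghavan, Samuel and Subrahmanyam \cite{RSS} used that basis to show that the permutations with no long decreasing sequence give a basis of the corresponding quotient of the group algebra. The sets $Z_\varphi$ are closely related to the interval rank varieties of Knutson \cite{Knutson}, and their ideals were studied by Seccia \cite{Seccia}. Our proof of Theorem~\ref{thm:main} rests on her theorem and on two results of Geck \cite{Geck03,Geck06}.

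The classical sequences with short monotone subsequences do not reach the constant $\sqrt2$. Already on initial segments, the upper limit is $3/2$ for the van der Corput sequence (del Junco and Steele \cite{dJS}) and $5^{1/4}\approx1.495$ for the multiples of the golden ratio modulo 1 (Boyd and Steele \cite{BoydSteele}). Our lower bounds adapt the labelling argument of Seidenberg \cite{Seidenberg}. The lower bound in Theorem~\ref{thm:steele} can also be deduced, by the Cauchy--Schwarz inequality, from Gong's theorem \cite{Gong} on $k$-modal subsequences, which extends work of Chung \cite{Chung}. So the main new content of that theorem is the matching sequence. The idea of shearing a grid one strip at a time is borrowed from the staircase moves on translation surfaces in \cite{DU}.

\section{Algebraic tools}\label{sec:tools}

\subsection{The Kazhdan--Lusztig basis}

Let $H=\bbC[S_n]$, with product $(uw)_k=u_{w_k}$. Give $H$ the symmetric bilinear form $\langle\cdot,\cdot\rangle$ for which $S_n$ is an orthonormal basis, and let $\epsilon$ be the automorphism $w\mapsto\sgn(w)w$.

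If $J$ is a band with $m$ lines, the group $S_J\cong S_m$ that permutes these lines acts on $H$. It acts by right multiplication if $J$ is a column band and by left multiplication if $J$ is a row band. For a set $\Lambda$ of partitions of $m$, let $H_J(\Lambda)$ be the sum of the isotypic components of this action indexed by $\Lambda$. Here $(m)$ indexes the trivial representation. The central idempotents of $\bbC[S_J]$ are fixed by $w\mapsto w^{-1}$, and $\epsilon$ sends the idempotent for $\lambda$ to the one for the conjugate partition $\lambda'$. Hence
\begin{equation}\label{eq:perp}
H_J(\Lambda)^\perp=H_J(\{\lambda:\lambda\notin\Lambda\})\qquad\text{and}\qquad\epsilon H_J(\Lambda)=H_J(\{\lambda':\lambda\in\Lambda\}).
\end{equation}

For a word $u$ with distinct letters, let $\sh(u)$ be its Robinson--Schensted shape.

\begin{fact}[{\cite[Chapters 3 and 4]{FultonYT}}]\label{fact:RS}
If $\lambda=\sh(u)$, then $\lambda_1=\lis(u)$ and $\lambda'_1=\lds(u)$. Inverting a permutation exchanges its insertion and recording tableaux. The recording tableau of $w$ determines $\sh(w|J)$ for every column band $J$.
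\end{fact}

Let $C_w=\sum_{y\le w}(-1)^{\ell(w)-\ell(y)}P_{y,w}(1)\,y$ be the Kazhdan--Lusztig basis of $H$ \cite{KL}. The map $w\mapsto w^{-1}$ sends $C_w$ to $C_{w^{-1}}$. We write $\le_L$ for the left Kazhdan--Lusztig preorder, and we call $\Lambda$ a \emph{lower set} if it is closed downward in the dominance order $\trianglelefteq$. We need the following two results.

\begin{fact}[{\cite{KL}, \cite[Section 5]{Geck06}}]\label{fact:cells}
Let $u,v\in S_m$. If $v\le_Lu$, then $\sh(v)\trianglelefteq\sh(u)$. If $\Lambda$ is a lower set, then the $C_u$ with $\sh(u)\in\Lambda$ span the sum of the isotypic components of $\bbC[S_m]$ indexed by $\Lambda$.
\end{fact}

(Partitions are conjugated in \cite{Geck06} relative to our convention.)

\begin{fact}[{\cite[Proposition 3.3]{Geck03}}]\label{fact:induce}
Let $J$ be a column band, and let $X$ be the set of minimal representatives of the cosets $wS_J$. For $x\in X$ and $u\in S_J$, the element $C_{xu}$ is a linear combination of elements $yC_v$ with $y\in X$, $v\in S_J$ and $v\le_Lu$ in $S_J$.
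\end{fact}

\begin{lemma}\label{lem:basis}
For every band $J$ and every lower set $\Lambda$,
$$H_J(\Lambda)=\spn\{C_w:\sh(w|J)\in\Lambda\}.$$
\end{lemma}

\begin{proof}
Let $J$ be a column band. As a right $S_J$-module, $H=\bigoplus_{x\in X}x\,\bbC[S_J]$. So by Fact~\ref{fact:cells} the elements $xC_u$ with $x\in X$ and $\sh(u)\in\Lambda$ form a basis of $H_J(\Lambda)$. Each $x\in X$ is increasing on $J$, and therefore $\sh((xu)|J)=\sh(u)$. By Facts~\ref{fact:cells} and~\ref{fact:induce}, every $C_{xu}$ with $\sh(u)\in\Lambda$ lies in $H_J(\Lambda)$. These elements are independent and their number is $\dim H_J(\Lambda)$, so they span it. The statement for row bands follows by applying $w\mapsto w^{-1}$.
\end{proof}

\subsection{Rank conditions}

\begin{fact}[{\cite[Introduction and Theorem 2.1]{Seccia}}]\label{fact:radical}
Consider a matrix of indeterminates with more columns than rows. Any sum of ideals, each generated by all the minors of one size $t\ge2$ in a set of consecutive columns or of consecutive rows, is a radical ideal.
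\end{fact}

For a matrix $M$, let $r_M(a,t)$ be the rank of the submatrix formed by the first $a$ rows and the first $t$ columns. By the \emph{orbit} of $M$ we mean the set of products $LMU$ with $L$ invertible lower triangular and $U$ invertible upper triangular. The function $r_M$ is constant on orbits.

\begin{fact}[{\cite{Fulton92}, \cite[Theorem 15.31]{MS}}]\label{fact:closure}
If $M$ and $M_0$ are complex matrices of the same size and $r_M\le r_{M_0}$ everywhere, then $M$ is a limit of matrices in the orbit of $M_0$.
\end{fact}

\section{Permutations and Hadamard products}\label{sec:hadamard}

For an $n\times n$ matrix $A$, put
$$[A]=\sum_{w\in S_n}A_{w_1,1}\cdots A_{w_n,n}\,w\in H.$$
Expanding the determinant gives
\begin{equation}\label{eq:det}
\det(A\circ B)=\langle\epsilon[A],[B]\rangle.
\end{equation}
So we need to know the span of the elements $[B]$ with $B\in Z_\psi$. Define
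$$K_\psi=\sum_JH_J(\{\lambda:\lambda'_1>\psi(J)\}),$$
where the sum is over all bands.

\begin{lemma}\label{lem:span}
The elements $[B]$ with $B\in Z_\psi$ span $K_\psi^\perp$.
\end{lemma}

\begin{proof}
Identify $w$ with the monomial $x_{w_1,1}\cdots x_{w_n,n}$. Then $H$ is the space of polynomials in an $n\times n$ matrix of indeterminates that have degree one in each row and each column, and $\langle h,[B]\rangle$ is the value of $h$ at $B$. We must show that $h\in H$ vanishes on $Z_\psi$ if and only if $h\in K_\psi$.

Let $\mathfrak a_J$ be the ideal generated by the minors of size $\psi(J)+1$ in $J$, and let $\mathfrak a=\sum_J\mathfrak a_J$. Suppose that $J$ is a column band. The space $\mathfrak a_J\cap H$ is spanned by the products of such a minor with a monomial in the complementary rows and columns. Up to sign, these are the elements $w\,a_T$, where $w\in S_n$ and $a_T$ is the antisymmetrizer of a set $T\subseteq J$ of size $\psi(J)+1$. By Young's rule, $a_T$ acts nontrivially on the irreducible $S_J$-module indexed by $\lambda$ exactly when $\lambda'_1\ge|T|$. Hence
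$$\mathfrak a_J\cap H=H_J(\{\lambda:\lambda'_1>\psi(J)\}).$$
The same holds for row bands. Each $\mathfrak a_J$ is homogeneous in every row and column, so $\mathfrak a\cap H=K_\psi$. In particular, the elements of $K_\psi$ vanish on $Z_\psi$.

Conversely, suppose that $h\in H$ vanishes on $Z_\psi$. Append a new column of indeterminates, and let $\mathfrak a'$ be the ideal defined by the same bands and bounds, with the row bands extended into the new column. Deleting that column from a zero of $\mathfrak a'$ gives a matrix in $Z_\psi$, so $h$ vanishes on the zeros of $\mathfrak a'$. By Fact~\ref{fact:radical} and the Nullstellensatz, $h\in\mathfrak a'$. Setting the new indeterminates equal to zero gives $h\in\mathfrak a$, and so $h\in K_\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:span} and \eqref{eq:perp}, the elements $\epsilon[A]$ with $A\in Z_\varphi$ span
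$$L_\varphi=\epsilon(K_\varphi^\perp)=\bigcap_JH_J(\{\lambda:\lambda_1\le\varphi(J)\}).$$
By \eqref{eq:det} and Lemma~\ref{lem:span}, the space of functions in the theorem is the image of $L_\varphi$ in the dual of $K_\psi^\perp$. Its dimension is therefore $\dim L_\varphi-\dim(L_\varphi\cap K_\psi)$.

Now both $\{\lambda:\lambda_1\le r\}$ and $\{\lambda:\lambda'_1>r\}$ are lower sets, for every $r$. So Lemma~\ref{lem:basis} and Fact~\ref{fact:RS} give
\begin{align*}
L_\varphi&=\spn\{C_w:\lis(w|J)\le\varphi(J)\text{ for every }J\},\\
K_\psi&=\spn\{C_w:\lds(w|J)>\psi(J)\text{ for some }J\}.
\end{align*}
As the $C_w$ form a basis, $\dim L_\varphi-\dim(L_\varphi\cap K_\psi)=N(\varphi,\psi)$. This proves the second assertion, and the first follows from it.
\end{proof}

Even matrices of 0's and 1's yield a statement that is not obvious combinatorially.

\begin{cor}\label{cor:cells}
Let $c_1,\ldots,c_n$ be distinct cells of a square grid, listed in any order. Then there is $w\in S_n$ such that, for all $s\le t$, $\lis(w_s\cdots w_t)$ is at most the number of columns of the grid occupied by $c_s,\ldots,c_t$, and $\lds(w_s\cdots w_t)$ is at most the number of rows they occupy.
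\end{cor}

\begin{proof}
Let $A_{ij}$ be 1 if $c_i$ and $c_j$ lie in the same column of the grid, and 0 otherwise. Define $B$ in the same way using rows. Columns $s,\ldots,t$ of $A$ and of $B$ have the two stated numbers as their ranks, and $A\circ B$ is the identity matrix. Apply Theorem~\ref{thm:main}.
\end{proof}

One cannot simply make $w$ decrease along the columns of the grid and increase along its rows. For the cells $(0,0),(1,1),(0,1),(1,0)$, with the column written first, that rule would demand $w_1>w_3>w_2>w_4>w_1$. Nevertheless $w=2143$ obeys all the bounds.

\begin{remark}
The dimension in Theorem~\ref{thm:main} does not change when the rows or columns of $A$ and $B$ are permuted simultaneously. For instance, if the column bands containing the first column are unconstrained, we may move that column to the end. It follows that $N(\varphi,\psi)$ is unchanged when all the column constraints are shifted one step to the left and the row constraints are kept. For permutations, this is the enumerative content of the column shift in \cite[Theorem 3.2]{BS}.
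\end{remark}

\section{Testing regular bounds}\label{sec:test}

An \emph{arc} of a set partition $\pi$ is a pair $i<j$ of consecutive elements of one block. Distinct arcs have distinct left ends and distinct right ends, and $\bl_\pi(s,t)$ equals $t-s+1$ minus the number of arcs contained in $[s,t]$.

\begin{remark}\label{rmk:regular}
The data of a permutation $w$ are regular; compare \cite{Tiskin}. To see this, let $E$ be the matrix with independent indeterminates in the positions $(k,l)$ with $k<l$ and $w_k>w_l$, and zeros elsewhere. By the matching form of Dilworth's theorem, $\lis(w_s\cdots w_t)$ is $t-s+1$ minus the rank of the part of $E$ in rows $\ge s$ and columns $\le t$. By Gaussian elimination, these corner ranks are those of a strictly upper triangular partial permutation matrix, whose 1's are the arcs of a set partition. Decreasing sequences and row bands are handled in the same way.
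\end{remark}

Given $\pi$ and parameters $\xi=(\xi_{kj})$, define an $n\times n$ matrix $V_\pi(\xi)$ with columns $v_1,\ldots,v_n$ as follows. If $j$ is the least element of its block, $v_j$ is the $j$th standard basis vector. If $(i,j)$ is an arc, then
\begin{equation}\label{eq:relation}
v_j=\sum_{k=i}^{j-1}\xi_{kj}v_k.
\end{equation}
Let $Y_\pi$ be the set of $n\times n$ matrices whose columns $s,\ldots,t$ have rank at most $\bl_\pi(s,t)$ for all $s\le t$. The next lemma is a form of the irreducibility of interval rank varieties \cite{Knutson}. We include a proof.

\begin{lemma}\label{lem:dense}
The matrices $GV_\pi(\xi)$, with $G$ an arbitrary $n\times n$ matrix, form a dense subset of $Y_\pi$.
\end{lemma}

\begin{proof}
The relations \eqref{eq:relation} end in distinct positions, so they are independent. Hence every $GV_\pi(\xi)$ lies in $Y_\pi$. The rank of $V_\pi(\xi)$ is the number of blocks of $\pi$, so these relations span all the relations among its columns.

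Let $Y_\pi^\circ\subseteq Y_\pi$ be the subset on which all the rank inequalities are equalities. If $\xi_{ij}\ne0$ for every arc $(i,j)$, the relations also begin in distinct positions. A combination of them supported in $[s,t]$ then involves only arcs contained in $[s,t]$, and so $V_\pi(\xi)\in Y_\pi^\circ$. Conversely, let $V\in Y_\pi^\circ$. For each arc $(i,j)$ we have $\bl_\pi(i,j)=\bl_\pi(i,j-1)$, so the columns of $V$ satisfy \eqref{eq:relation} for some $\xi$. Then $V=GV_\pi(\xi)$ with $G=V$. It remains to prove that $Y_\pi^\circ$ is dense in $Y_\pi$.

Write $\widehat V$ for the $2n\times n$ matrix consisting of $V$ on top of the identity matrix. For $1\le s\le n+1$, the number $r_{\widehat V}(n+s-1,t)$ equals $t$ if $s>t$, and otherwise it is $s-1$ plus the rank of columns $s,\ldots,t$ of $V$. Choose $V_0\in Y_\pi^\circ$ and multiply it on the left by a generic matrix, so that $r_{V_0}(a,t)=\min(a,\bl_\pi(1,t))$. Then every $V\in Y_\pi$ satisfies $r_{\widehat V}\le r_{\widehat{V_0}}$. By Fact~\ref{fact:closure}, $\widehat V$ is the limit of a sequence $M_k$ in the orbit of $\widehat{V_0}$.

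Let $T_k$ be the top half of $M_k$. The bottom half tends to the identity, so for large $k$ it factors as $L_kU_k$, with $L_k$ lower triangular, $U_k$ upper triangular, and both tending to the identity. Put $V_k=T_kU_k^{-1}$. Then $\widehat{V_k}$ is in the orbit of $M_k$, so $V_k\in Y_\pi^\circ$, and $V_k\to V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Suppose that $\varphi$ is given by $\pi$ on column bands and by $\rho$ on row bands. The matrices
\begin{equation}\label{eq:generic}
V_\rho(\xi')^{\mathsf T}\,G\,V_\pi(\xi)
\end{equation}
lie in $Z_\varphi$, and we claim that they are dense in it. Any $A\in Z_\varphi$ can be written as $AA^-A$ for some matrix $A^-$. By Lemma~\ref{lem:dense}, the right factor $A$ is a limit of matrices $GV_\pi(\xi)$, and the left factor $A$ is a limit of transposes of matrices $G'V_\rho(\xi')$. This proves the claim.

Parametrize $A\in Z_\varphi$ by \eqref{eq:generic}, and parametrize $B\in Z_\psi$ in the same way with new parameters. By Theorem~\ref{thm:main}, $N(\varphi,\psi)>0$ if and only if $\det(A\circ B)$ is a nonzero polynomial in the parameters. The entries of $V_\pi(\xi)$ have degree less than $n$, so this polynomial has degree less than $4n^2$. Choose the parameters independently and uniformly from the integers in $[1,8n^2]$. By the Schwartz--Zippel lemma, a nonzero polynomial of this degree takes a nonzero value with probability at least $1/2$. All the matrix entries have polynomially many digits, so the value can be computed in polynomial time.
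\end{proof}

\section{Shearing the integer lattice}\label{sec:shear}

Fix $f\in\cF$. Concavity implies that $f$ is strictly increasing and that $t/f(t)$ is nondecreasing. Choose real numbers $0<n_0<n_1<\cdots$ and put
$$a_k=f(n_k),\qquad b_k=n_k/a_k.$$
We assume that the $b_k$ are strictly increasing and that $\sum_k(1/a_k+1/b_k)<\infty$. Define
$$\Sigma_k=\sum_{j\le k}(a_j+b_j),\qquad T_k=\sum_{j\ge k}\Big(\frac1{a_j}+\frac1{b_j}\Big),\qquad\delta_k=\frac{\Sigma_k}{n_k}+T_k.$$
We have $\Sigma_k/n_k\le(k+1)(1/a_k+1/b_k)$, and the terms of a convergent series with decreasing terms are $o(1/k)$. So $\delta_k\to0$.

Let $p_kt+c_k$ be the affine function that agrees with $f$ at $n_k$ and $n_{k+1}$. Since $a_k<a_{k+1}$ and $b_k<b_{k+1}$, both $p_k$ and $c_k$ are positive. Hence $p_k\le1/b_k$ and $c_k\le a_k$. By concavity, $p_{k+1}\le p_k$.

The purpose of this section is to prove the following.

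\begin{thm}\label{thm:build}
There are an infinite sequence $x$ of distinct real numbers and numbers $L(n)\ge n$ such that, for all $n\ge1$ and $k\ge0$,
\begin{align}
I_x(n)&\le p_kL(n)+c_k+3\delta_ka_k,\label{eq:I}\\
D_x(n)&\le L(n)/a_k+b_k+3\delta_kb_k,\label{eq:D}\\
L(n)&\le(1+6T_k)n+2\Sigma_k\qquad\text{provided that }T_k\le1/6.\label{eq:L}
\end{align}
\end{thm}

\subsection{A sequence of grids}

Consider the plane vectors
$$u_k=(b_k,1/a_k)\qquad\text{and}\qquad v_k=(c_k,-p_k).$$
Since $p_kn_k+c_k=a_k$, they span a parallelogram of area 1, and the coordinates of a point $(y,z)$ in the basis $u_k,v_k$ are
\begin{equation}\label{eq:coords}
p_ky+c_kz\qquad\text{and}\qquad y/a_k-b_kz.
\end{equation}
Both $u_k$ and $u_{k+1}$ lie on the line $p_ky+c_kz=1$, which has direction $v_k$. Also $v_{k+1}-v_k=(p_k-p_{k+1})a_{k+1}u_{k+1}$. So there are real numbers $\alpha_k,\beta_k\ge0$ with
\begin{equation}\label{eq:uv}
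u_{k+1}=u_k+\beta_kv_k\qquad\text{and}\qquad v_{k+1}=v_k+\alpha_ku_{k+1}.
\end{equation}

We imitate these changes of basis on the integer lattice. Let $F_0,G_0:\bbZ^2\to\bbZ$ be the two coordinate functions, and define
\begin{equation}\label{eq:shear}
G_{k+1}=G_k-\lfloor\beta_kF_k\rfloor,\qquad F_{k+1}=F_k-\lfloor\alpha_kG_{k+1}\rfloor.
\end{equation}
Each of the two steps is invertible, so every pair $(F_k,G_k)$ is a bijection from $\bbZ^2$ to $\bbZ^2$.

We now give each $P\in\bbZ^2$ a \emph{time}, namely $X(P)=b_0F_0(P)+c_0G_0(P)$, and a \emph{value}.

\begin{lemma}\label{lem:chains}
Distinct real values can be assigned to the points of $\bbZ^2$ so that the following holds for every $k$. The points of a level set of $F_k$ have distinct times, and in order of time their values decrease. The points of a level set of $G_k$ have distinct times, and in order of time their values increase.
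\end{lemma}

\begin{proof}
Suppose that $F_k(P)\le F_k(Q)$ and $G_k(P)\le G_k(Q)$, with $P\ne Q$. Solving \eqref{eq:shear} for $F_{k-1}$ and then for $G_{k-1}$ shows that the same inequalities hold with $k-1$ in place of $k$. So they hold with $k=0$, and $X(P)<X(Q)$.

Next write $P\preceq_kQ$ if $F_k(P)\le F_k(Q)$ and $G_k(P)\ge G_k(Q)$. This is a partial order, and \eqref{eq:shear} shows that $P\preceq_kQ$ implies $P\preceq_{k+1}Q$. The union of the orders $\preceq_k$ is therefore a partial order. Extend it to a linear order, and embed this countable linear order in the real numbers to obtain the values.

If $F_k(P)=F_k(Q)$ and $G_k(P)<G_k(Q)$, then $X(P)<X(Q)$ and $Q\preceq_kP$. If $G_k(P)=G_k(Q)$ and $F_k(P)<F_k(Q)$, then $X(P)<X(Q)$ and $P\preceq_kQ$. These are the two assertions.
\end{proof}

\subsection{Cutting out a strip}

Put
$$(y_k(P),z_k(P))=F_k(P)u_k+G_k(P)v_k,$$
so that $y_0=X$. For fixed $k$, these points run once through the lattice generated by $u_k$ and $v_k$. The next lemma says that the rounding errors do not move a point far.

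\begin{lemma}\label{lem:drift}
The limit $Y(P)=\lim_kz_k(P)$ exists, and for every $k$
$$0\le y_k(P)-X(P)\le\Sigma_k\qquad\text{and}\qquad|z_k(P)-Y(P)|\le T_k.$$
\end{lemma}

\begin{proof}
Let $\theta$ and $\theta'$ be the fractional parts of $\beta_kF_k(P)$ and $\alpha_kG_{k+1}(P)$. By \eqref{eq:uv} and \eqref{eq:shear}, at the point $P$ we have
$$F_ku_k+G_kv_k+\theta v_k=F_ku_{k+1}+G_{k+1}v_k=F_{k+1}u_{k+1}+G_{k+1}v_{k+1}-\theta'u_{k+1}.$$
So step $k$ moves the point by $\theta v_k+\theta'u_{k+1}$. It follows that $0\le y_{k+1}-y_k\le a_k+b_{k+1}$ and $|z_{k+1}-z_k|\le1/b_k+1/a_{k+1}$. Now sum these inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:build}]
Let $\Omega$ be the set of points $P$ with $X(P)\ge0$ and $0\le Y(P)\le1$. By Lemma~\ref{lem:drift} with $k=0$, only finitely many of them have time below any given number.

We first count points from below. Let $\tau\ge0$, $L>2\Sigma_k$ and $T_k\le1/6$. By Lemma~\ref{lem:drift}, $P$ lies in $\Omega$ and has time in $(\tau,\tau+L)$ whenever $(y_k(P),z_k(P))$ lies in the rectangle
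$$R=(\tau+\Sigma_k,\ \tau+L)\times[T_k,\ 1-T_k].$$
Center a copy of the parallelogram spanned by $u_k$ and $v_k$ at each point of their lattice. These copies tile the plane, and each has area 1, width at most $\Sigma_k$ and height at most $T_k$. The copies centered in $R$ thus cover a rectangle with sides $L-2\Sigma_k$ and $1-3T_k$. Therefore
\begin{equation}\label{eq:count}
\#\{P\in\Omega:\tau<X(P)<\tau+L\}\ge(L-2\Sigma_k)(1-3T_k).
\end{equation}
In particular, $\Omega$ is infinite.

List $\Omega$ in order of time, breaking ties arbitrarily, and let $x$ be the sequence of values given by Lemma~\ref{lem:chains}. Suppose that $n$ consecutive terms begin at time $\tau$ and end at time $\tau+L$. They include all the points counted in \eqref{eq:count}. So if $T_k\le1/6$, then
$$L\le\frac n{1-3T_k}+2\Sigma_k\le(1+6T_k)n+2\Sigma_k.$$
Let $L(n)$ be the larger of $n$ and the supremum of all such $L$. Then \eqref{eq:L} holds.

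By Lemma~\ref{lem:drift}, for any $n$ consecutive terms and any $k$, the points $(y_k,z_k)$ lie in a rectangle of width $L(n)+\Sigma_k$ and height $1+2T_k$. By \eqref{eq:coords}, the number of values that $F_k$ takes on these terms is at most
$$p_k(L(n)+\Sigma_k)+c_k(1+2T_k)+1.$$
We have $p_k\Sigma_k\le a_k\Sigma_k/n_k$, $c_k\le a_k$ and $1\le a_kT_k$, so this is at most the right side of \eqref{eq:I}. By Lemma~\ref{lem:chains}, an increasing subsequence meets each level set of $F_k$ at most once. This proves \eqref{eq:I}.

Likewise, the number of values that $G_k$ takes is at most
$$(L(n)+\Sigma_k)/a_k+b_k(1+2T_k)+1.$$
Since $\Sigma_k/a_k=b_k\Sigma_k/n_k$ and $1\le b_kT_k$, this is at most the right side of \eqref{eq:D}. A decreasing subsequence meets each level set of $G_k$ at most once, and \eqref{eq:D} follows.
\end{proof}

\section{The problem of Steele}\label{sec:steele}

To prove Theorems~\ref{thm:steele} and~\ref{thm:dual} we need one more ingredient, an Erd\H{o}s--Szekeres inequality for affine bounds.

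\begin{lemma}\label{lem:affine}
Let $0\le p,q\le1$ and $c,d\ge0$. If an infinite sequence $x$ of distinct real numbers satisfies $I_x(n)\le pn+c$ and $D_x(n)\le qn+d$ for all $n\ge1$, then
$$p(d+2)+q(c+2)\ge1.$$
\end{lemma}

\begin{proof}
Give an increasing subsequence that starts at $x_s$ a score equal to its length plus $\lfloor ps\rfloor$. Let $F(k)$ be the greatest score of an increasing subsequence that ends at $x_k$. The one-term subsequence shows that $F(k)>pk$, and every score in question is at most $p(k-s+1)+c+ps$. Hence $pk<F(k)\le pk+c+1$. Define $G(k)$ in the same way, using decreasing subsequences and $q$, so that $qk<G(k)\le qk+d+1$.

If $k<l$, then $F(k)<F(l)$ when $x_k<x_l$, and $G(k)<G(l)$ when $x_k>x_l$. So the unit squares with upper right corners $(F(k),G(k))$ have disjoint interiors. The $k$th square lies in the rectangle $k(p,q)+[-1,c+1]\times[-1,d+1]$. As $k$ varies continuously from 1 to $N$, this rectangle sweeps out a region of area
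$$(c+2)(d+2)+(N-1)\big(p(d+2)+q(c+2)\big).$$
This area is at least $N$ for every $N$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Suppose first that $x$ exists, and fix $\varepsilon>0$. There is $K\ge0$ such that the concave functions $f_1=(1+\varepsilon)f+K$ and $g_1=(1+\varepsilon)g+K$ satisfy $I_x\le f_1$ and $D_x\le g_1$ at all positive integers. For large $m$, let $qt+d$ be a supporting line of $g_1$ at $m$. Then $d\ge0$ and $0<q\le g_1(m)/m$, so $q\to0$ as $m\to\infty$. Put $\nu=(d+2)/q$, and let $pt+c$ be a supporting line of $f_1$ at $\nu$. We have $\nu\to\infty$, and so $p\to0$. For large $m$, Lemma~\ref{lem:affine} gives
$$1\le p(d+2)+q(c+2)=q(f_1(\nu)+2)\le(1+2\varepsilon)\,qf(\nu).$$
Consequently
$$f^*(m)\le\frac{m+\nu}{f(\nu)}\le(1+2\varepsilon)(qm+d+2)=(1+2\varepsilon)(g_1(m)+2).$$
Since $\varepsilon$ is arbitrary and $g(m)\to\infty$, we obtain $\liminf g(m)/f^*(m)\ge1$.

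For the converse it suffices to find $x$ with $I_x\le(1+o(1))f$ and $D_x\le(1+o(1))f^*$. Let $\gamma_k=(k+2)^2/(k+1)^2$ and $n_0=1$. Given $n_k$, let $n_{k+1}$ be the least $t>n_k$ such that
$$f(t)\ge\gamma_ka_k\qquad\text{and}\qquad t/f(t)\ge\gamma_kb_k.$$
Such a $t$ exists because $f\in\cF$, and by continuity one of the two inequalities is an equality at $t=n_{k+1}$. We have $a_k\ge(k+1)^2a_0$ and $b_k\ge(k+1)^2b_0$, so the assumptions of Section~\ref{sec:shear} hold. Take $x$ and $L=L(n)$ from Theorem~\ref{thm:build}. Applying \eqref{eq:L} with $k$ large but fixed shows that $L=(1+o(1))n$. Both $f(t)/t$ and $f^*(t)/t$ are nonincreasing, so $f(L)\le(1+o(1))f(n)$ and $f^*(L)\le(1+o(1))f^*(n)$.

To bound $I_x(n)$, choose $k$ with $n_k\le L<n_{k+1}$. Then $p_kL+c_k\le f(L)$ by concavity, and $a_k\le f(L)$. So \eqref{eq:I} gives $I_x(n)\le(1+3\delta_k)f(L)$, and $k\to\infty$ as $n\to\infty$.

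To bound $D_x(n)$, choose $t$ with $(L+t)/f(t)\le(1+1/L)f^*(L)$. Since $f$ is unbounded, $f^*(L)=o(L)$, and this forces $t\to\infty$ as $n\to\infty$. Now choose $k$ with $n_k\le t<n_{k+1}$. If $a_{k+1}=\gamma_ka_k$, put $j=k$. Otherwise $b_{k+1}=\gamma_kb_k$, and we put $j=k+1$. In either case $f(t)\le\gamma_ka_j$ and $b_j\le\gamma_kt/f(t)$. So \eqref{eq:D}, applied with $j$, gives
$$D_x(n)\le(1+3\delta_j)\Big(\frac L{a_j}+b_j\Big)\le(1+3\delta_j)\,\gamma_k\,\frac{L+t}{f(t)}\le(1+o(1))f^*(n).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steele}]
If $f(t)=\gamma\sqrt t$ with $\gamma>0$, then $f^*(m)=2\sqrt m/\gamma$. So if $I_x(n)$ and $D_x(n)$ are at most $\gamma\sqrt n$ for all large $n$, Theorem~\ref{thm:dual} with $g=f$ gives $\gamma^2\ge2$. This proves the first assertion.

For the second, apply Theorem~\ref{thm:build} with $f(t)=\sqrt{2t}$ and $n_k=(k+1)^6/2$. Then $a_k=(k+1)^3$ and $b_k=a_k/2$, so
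$$\Sigma_k=O(k^4),\qquad T_k=O(k^{-2}),\qquad\delta_k=O(k^{-2}),\qquad p_k=O(k^{-3}).$$
Given a large $n$, choose $k$ with $n_k\le n<n_{k+1}$. Then $k$ is of order $n^{1/6}$, and \eqref{eq:L} gives $L(n)\le n+O(k^4)$. By \eqref{eq:I} and concavity,
$$I_x(n)\le p_kn+c_k+O(k)\le\sqrt{2n}+O(k).$$
Finally, $0\le\sqrt{2n}-a_k\le a_{k+1}-a_k=O(k^2)$, so \eqref{eq:D} gives
$$D_x(n)\le\frac n{a_k}+\frac{a_k}2+O(k)=\sqrt{2n}+\frac{(\sqrt{2n}-a_k)^2}{2a_k}+O(k)=\sqrt{2n}+O(k).\qedhere$$
\end{proof}

The same bound can be met by the CID data and the RID data together, and Theorem~\ref{thm:main} then converts it into a sharp statement about matrices.

\begin{cor}
There is a constant $C$ such that the following holds for every $n$, with $\varphi(J)=\lfloor\sqrt{2|J|}+C|J|^{1/6}\rfloor$. Some $w\in S_n$ has $\lis(w|J)\le\varphi(J)$ and $\lds(w|J)\le\varphi(J)$ for every band $J$, and some $A,B\in Z_\varphi$ have $A\circ B$ nonsingular. If $\sqrt{2|J|}$ is replaced by $\gamma\sqrt{|J|}$ with $0<\gamma<\sqrt2$, then for any fixed $C\ge1$ both statements fail for all large $n$.
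\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, the statements about $w$ and about $A,B$ are equivalent. Let $Q$ be the recording tableau of the first $n$ terms of the sequence in Theorem~\ref{thm:steele}, and let $w$ be the permutation whose insertion and recording tableaux are both $Q$. By Fact~\ref{fact:RS}, $w$ obeys the bounds on column bands and $w=w^{-1}$. So it obeys them on row bands too.

If the smaller bounds were obeyed for infinitely many $n$, then K\"onig's lemma, applied to the relative orders of initial segments, would produce an infinite sequence obeying them on all sections. This contradicts Theorem~\ref{thm:steele}.
\end{proof}

\end{document}
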